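\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Degrees of Fano varieties and the gap of thresholds]{Degrees of Fano varieties and the gap of log canonical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1-\gamma_j$ be the largest log canonical threshold below $1$ in dimension $j$. We prove that $(-K_X)^n\le 2/\gamma_{n-1}^2$ for every weak Fano variety $X$ of dimension $n\ge4$, of any Picard number, which has a Calabi--Yau anticanonical divisor, and we determine when equality holds. We deduce that the Sylvester bound for the degrees of these varieties holds in all dimensions if and only if Koll\'ar's gap conjecture does. The main tool is an inequality for the Harder--Narasimhan slopes of the tangent sheaf with respect to an optimal movable curve class.
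\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$, and our terminology is that of \cite{KM98}.

By a \emph{weak Fano variety} we mean a normal projective variety $X$ for which $-K_X$ is $\Q$-Cartier, nef and big. We call $S\in|-K_X|$ a \emph{Calabi--Yau divisor} if $(X,S)$ is plt. Then $S$ has canonical singularities and $K_S\sim0$. For instance, if $X$ is Gorenstein and canonical and $|-K_X|$ is base point free, a general member is a Calabi--Yau divisor.

The problem of bounding the degree $(-K_X)^n$ of such varieties goes back to Fano's work on $3$-folds with K3 sections. In dimension $3$ the optimal bound is $72$. It was proved by Prokhorov \cite{Pro05} for Gorenstein canonical Fano $3$-folds, by Jiang, Liu and Liu \cite{JLL} for $\Q$-factorial canonical Fano $3$-folds of Picard number $1$, and by Jiang, Zhang and Zou \cite{JZZ} for all canonical weak Fano $3$-folds.

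In higher dimensions the candidate comes from Sylvester's sequence. Put $y_0=1$, $s_j=y_{j-1}+1$ and $y_j=y_{j-1}s_j$, so that $y_1,y_2,y_3,y_4=2,6,42,1806$. The weighted projective space
\[
P_n=\PP(1,1,2y_{n-1}/s_{n-1},\dots,2y_{n-1}/s_1)
\]
has a Calabi--Yau divisor and degree $2y_{n-1}^2$. For $n\ge4$ this \emph{Sylvester bound} is the maximal degree of a canonical toric Fano $n$-fold \cite{Nil07,BKN22}. Bie and Yu \cite{BY} proved it for $\Q$-factorial Gorenstein canonical Fano $4$-folds of Picard number $1$. The general results of \cite{Bir21,BDY} bound the degree in every dimension, but do not identify the constant.

We show that the constant is governed by a local invariant. Let $\mathcal S=\{1-1/m\mid m\ge1\}\cup\{1\}$. Consider the thresholds $\lct(Y,\Delta;D)$, where $(Y,\Delta)$ is an lc pair of dimension at most $j$ with coefficients in $\mathcal S$, and $D\neq0$ is an effective $\Q$-Cartier Weil divisor. By \cite{HMX14} there is a largest one below $1$. We denote it by $1-\gamma_j$, and we set $\gamma_0=1$. The hypersurface $\sum_{i\le j}x_i^{s_i}=0$ shows that $\gamma_j\le1/y_j$. The \emph{gap conjecture}, which goes back to Koll\'ar \cite{Kol94}, \cite[\S\,8]{Kol97}, says that $\gamma_j=1/y_j$ for all $j$. It holds for $j\le3$ by \cite[\S\,5]{Kol94}.

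\begin{thm}\label{thm.main}
Let $X$ be a weak Fano variety of dimension $n\ge4$ with a Calabi--Yau divisor. Then
\[
(-K_X)^n\le\frac{2}{\gamma_{n-1}^2}.
\]
Equality holds if and only if $\gamma_{n-1}=1/y_{n-1}$ and the anticanonical model of $X$ is $P_n$.
\end{thm}

There is no condition on the Picard number, the Gorenstein index or $\Q$-factoriality. For $n=4$ the bound is $3528$. In general, the gap conjecture in dimension $n-1$ gives the optimal bound in dimension $n$, together with its equality case. There is also a converse.

\begin{thm}\label{thm.equiv}
Let $W_n$ be the supremum of the degrees of weak Fano $n$-folds with a Calabi--Yau divisor. The following are equivalent:
\begin{enumerate}
\item the gap conjecture holds in every dimension;
\item $W_n=2y_{n-1}^2$ for every $n\ge4$;
\item $W_n/y_{n-1}^2$ is bounded along some infinite sequence of dimensions.
\end{enumerate}
Whether or not these hold, the limits $\lim 2^{-n}\log W_n$ and $\lim 2^{-n}\log(1/\gamma_n)$ exist in $(0,\infty]$ and are equal.
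\end{thm}

Both theorems are unconditional. We do not prove the gap conjecture, so we do not compute $W_n$ for $n\ge5$. We make no claim about varieties without a Calabi--Yau divisor.

In \cite{JLL} and \cite{BY}, Picard number $1$ fixes the Harder--Narasimhan slopes of the tangent sheaf $\cT_X$. In general they depend on a curve class. Our main idea is to take the movable class that maximizes their product, and to vary it in the direction of the fibres of a suitable Mori fibre space. Throughout the paper we write
\[
p_j=\gamma_{j-1}-\gamma_j\quad(1\le j<n),\qquad p_n=\gamma_{n-1}.
\]

\begin{thm}\label{thm.slopes}
Let $X$ be a $\Q$-factorial weak Fano $n$-fold with a Calabi--Yau divisor. Then there is a movable curve class $\alpha$ with $-K_X\cdot\alpha=1$ such that the Harder--Narasimhan slopes $\mu_1\ge\dots\ge\mu_n$ of $\cT_X$ are positive and
\[
\sum_{j=1}^n\frac{p_j}{\mu_j}\le n.
\]
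\end{thm}

The numbers $\gamma_j$ enter through Proposition~\ref{prop.foliation}, a higher rank analogue of the bound for rank $1$ foliations in \cite[\S\,3]{JLL}. To pass from slopes to degrees we use the jet method of Ran and Clemens \cite{RC00}, in the form given in \cite{LZ,BY}, with a refinement for pencils.

\section{Preliminaries}

\subsection{Log canonical thresholds}

We use the following description of thresholds.

\begin{thm}[{\cite[\S\,11, Proposition~11.5]{HMX14}}]\label{thm.hmx}
Let $j\ge2$ and $\frac12<c<1$. Then $c$ is one of the thresholds used to define $\gamma_j$ if and only if there is a projective lc pair $(E,B)$ of dimension at most $j-1$ such that $K_E+B\equiv0$, every coefficient of $B$ lies in $\mathcal S$ or has the form $1-(1-c)/m$ with $m\ge1$, and at least one has the latter form. In that case one can take $(E,B)$ klt, with $E$ $\Q$-factorial of Picard number $1$.
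\end{thm}

\begin{lem}\label{lem.cone}
Let $j\ge1$ and $\gamma=\gamma_j$. There is a klt affine variety $Y=\Spec R$ of dimension $j$, where $R$ is graded by $\frac1N\Z_{\ge0}$ for some $N$ and $R_0=\mathbb C$, together with $f\in R_1$, such that:
\begin{enumerate}
\item $\omega_Y$ is generated by a homogeneous form of degree $1-\gamma$;
\item $(Y,(1-\gamma)\Div f)$ is lc, and is klt away from the vertex.
\end{enumerate}
Moreover, for all $j\ge0$,
\begin{equation}\label{eq.rec}
\gamma_{j+1}\le\frac{\gamma_j^2}{1+\gamma_j}.
\end{equation}
\end{lem}

\begin{proof}
We have $\gamma_1=\frac12$, which gives \eqref{eq.rec} for $j=0$. For $j=1$ take $Y=\mathbb A^1$ and $f=x^2$.

For $j\ge2$, take the klt pair given by Theorem~\ref{thm.hmx} for $c=1-\gamma$. Write $B=B_0+\sum(1-\gamma/m_k)D_k$, where $B_0$ has coefficients in $\mathcal S$. The $\Q$-divisor $D=\sum D_k/m_k$ is ample. Let
\[
Y'=\Spec\bigoplus_{i\ge0}H^0(E,\lfloor iD\rfloor),
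\]
let $f$ be the section $1$ in degree $1$, and let $\Delta'$ be the cone over $B_0$. Away from the vertex, $Y'\to E$ is a Seifert bundle with multiplicity $m_k$ over $D_k$, and $(Y',\Delta'+(1-\gamma)\Div f)$ is the crepant pull-back of $(E,B)$. So this pair is klt away from the vertex. Since $K_E+B\sim_\Q0$, it is lc, and the valuation defined by the grading has log discrepancy $0$ (see \cite[\S\S\,3.1, 9.3]{Kol13}).

Let $Y\to Y'$ be the index one cover of $K_{Y'}+\Delta'$. It is crepant because $\Delta'$ has coefficients in $\mathcal S$. The grading extends to $Y$ with rational degrees. The log discrepancy of the grading valuation on $Y$ is the degree of a generator of $\omega_Y$. This gives (1) and (2), with $\dim Y\le j$. The variety $Y$ is klt because $f$ vanishes at the vertex.

Put $a=\lfloor1/\gamma\rfloor+1$ and $c'=1-\gamma+1/a<1$. The pair $(Y\times\mathbb A^1,(1-\gamma)\Div f+\Div t)$ is lc. Hence the ideal $(f,t^a)$ has threshold at least $c'$, and so does a general member $f+\lambda t^a$. The grading with $\deg t=1/a$ shows that this threshold equals $c'$. Thus
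\[
\gamma_{\dim Y+1}\le\gamma-\frac1a\le\frac{\gamma^2}{1+\gamma}<\gamma_j .
\]
This forces $\dim Y=j$ and proves \eqref{eq.rec}.
\end{proof}

\begin{lem}\label{lem.product}
We have $p_1\cdots p_n\ge\gamma_{n-1}^2$, and equality implies $\gamma_j=1/y_j$ for all $j<n$. If $n\ge4$, then $p_{n-1}\ge6p_n$.
\end{lem}

\begin{proof}
Inequality \eqref{eq.rec} says that $p_j\ge\gamma_j/\gamma_{j-1}$ for $1\le j<n$. Multiplying these gives the first assertion. Equality means that $1/\gamma_j$ satisfies the recursion defining $y_j$. Finally, $p_{n-1}/p_n\ge1/\gamma_{n-2}\ge6$.
\end{proof}

\subsection{Slopes}\label{subsec.slopes}

Let $X$ be a normal $\Q$-factorial projective variety. A class $\alpha\in N_1(X)_{\mathbb R}$ is \emph{movable} if it is non-negative on effective divisors. We list the Harder--Narasimhan slopes of a torsion-free sheaf with respect to $\alpha$ in non-increasing order, each repeated as often as the rank of its quotient. We need three known results.

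\begin{enumerate}
\item[(S1)] Maximal slopes are finite and Harder--Narasimhan filtrations exist. Reflexive tensor products and symmetric powers of semistable sheaves are semistable \cite{GKP16}.
\item[(S2)] If all slopes of $\cT_X$ are positive, the terms of its Harder--Narasimhan filtration are algebraically integrable foliations. This follows from \cite[Theorems~1.1 and 1.4]{CP19}, applied to the numerical pull-back of $\alpha$ to a resolution.
\item[(S3)] If $(X,\Delta)$ is lc and $-(K_X+\Delta)$ is nef, then $c_1(\cQ)$ is pseudo-effective for every torsion-free quotient $\cQ$ of $\cT_X$ \cite[Theorem~1.4]{Ou23}.
\end{enumerate}

\subsection{Families of leaves}\label{subsec.leaves}

Let $0\ne\cF\subsetneq\cT_X$ be an algebraically integrable foliation, with $X$ as above. Put
\[
N_\cF=c_1(\cT_X/\cF)=K_\cF-K_X .
\]
The family of leaves consists of a birational morphism $e\colon U\to X$ and an equidimensional fibration $q\colon U\to T$ of normal projective varieties. There is an effective $e$-exceptional $\Q$-divisor $\Delta$ with $K_{e^{-1}\cF}+\Delta\sim_\Q e^*K_\cF$ \cite[\S\,3.6]{Dru21}.

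For an effective $\Q$-divisor $\Theta$ on $X$ and a general fibre $F$ of $q$, put $B(\Theta)=(\Delta+e^*\Theta)|_F$. Then
\[
K_F+B(\Theta)\sim_\Q e^*(K_\cF+\Theta)|_F .
\]
Let $\Theta^h$ be the part of $\Theta$ whose strict transform is horizontal over $T$. Positivity of direct images (\cite[Theorem~3.4]{CP19}, see also \cite[\S\,4]{Dru17}), pushed forward to $X$, gives the following.

\begin{enumerate}
\item[(WP)] If $(F,B(\Theta))$ is klt and $K_F+B(\Theta)\sim_\Q0$, then $K_\cF+\Theta^h$ is pseudo-effective.
\end{enumerate}

\section{The slope inequality}

\subsection{Normal bundles of foliations}

\begin{prop}\label{prop.foliation}
Let $(X,S)$ be a $\Q$-factorial projective plt pair, where $S$ is a big prime divisor and $K_X+S\sim0$. Let $\cF$ be an algebraically integrable foliation of rank $j$, with $0<j<\dim X$. If $\sigma S-N_\cF$ is pseudo-effective, then $\sigma\ge\gamma_j$.
\end{prop}

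\begin{proof}
Suppose that $\sigma<\gamma_j$. After increasing $\sigma$ we may assume that $\sigma\in(0,\gamma_j)$ is rational and that $\sigma S-N_\cF\sim_\Q A+D$, with $A$ ample and $D\ge0$. As $N_\cF$ is pseudo-effective by (S3), we have $\mult_SD<\sigma$. Put $\Theta_0=(1-\sigma)S+D$. Then $K_\cF+\Theta_0\sim_\Q-A$. We use the notation of \S\,\ref{subsec.leaves}.

\medskip\noindent\emph{Step 1. A non-lc pair on the general leaf.}
We first show, following an idea of Araujo and Druel \cite{AD13}, that $(F,B(\Theta_0))$ is not klt. Let $H\ne0$ be the push-forward to $X$ of the pull-back of a general very ample divisor on $T$. Take a small rational $\epsilon>0$ and a general effective $A'\sim_\Q A-\epsilon H$. If $(F,B(\Theta_0))$ were klt, then (WP) would apply to $\Theta_0+\epsilon H+A'$. Since $H$ is vertical, $-\epsilon H$ would be pseudo-effective, which is absurd.

So, over the generic point of $T$, the pair $(U,\Delta+e^*\Theta_0)$ has a non-klt centre. Choose an effective Cartier divisor $H'$ on $X$ containing the image of this centre. Put
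\[
\Theta=\Theta_0+\epsilon H'+A'',\qquad B=B(\Theta),
\]
where $\epsilon>0$ is small and $A''\sim_\Q A-\epsilon H'$ is general and effective. Then $B\ge0$, $K_F+B\sim_\Q0$, and $(F,B)$ is not lc.

Let $S_F$ be the restriction to $F$ of the strict transform of $S$. It is reduced, possibly zero. Its components have coefficient $\mult_S\Theta\in[1-\sigma,1)$ in $B$.

\medskip\noindent\emph{Step 2. The Calabi--Yau divisor.}
Take a resolution $W\to U$ on which the strict transform $S_W$ of $S$ is smooth. The exceptional divisors have integral discrepancies greater than $-1$ with respect to $(X,S)$. Hence $|K_W+S_W|\ne\emptyset$.

Restricting to a general fibre of $W\to T$, we obtain a non-zero rational top form with at most simple poles along the smooth strict transform of $S_F$, and no other poles. Such a form has no pole along any other divisor over $F$. Therefore
\begin{equation}\label{eq.eff}
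|K_{F'}+S_{F'}|\ne\emptyset
\end{equation}
for every normal projective birational model $F'$ of $F$, where $S_{F'}$ is the strict transform of $S_F$.

\medskip\noindent\emph{Step 3. A threshold in the gap.}
Take a $\Q$-factorial dlt blow-up $F_1\to F$ of $(F,B)$ \cite[Theorem~2.10]{FH23}. The crepant pull-back of $B$ is $\Gamma+R$, where $(F_1,\Gamma)$ is dlt and $R\ge0$ is supported on $\lfloor\Gamma\rfloor$. We have $R\ne0$ because $(F,B)$ is not lc.

Since $K_{F_1}+\Gamma\sim_\Q-R$, a $(K_{F_1}+\Gamma)$-MMP with scaling ends with a Mori fibre space $F'\to Z$ \cite{BCHM10}. Let $G$ be a general fibre and $\ell\subset G$ a general complete intersection curve. The push-forward of $R$ is positive on $\ell$, so it has a component $E$ with $E\cdot\ell>0$. This component is not contained in $S'=S_{F'}$, and the push-forward of $\Gamma$ is at least $E+(1-\sigma)S'$. Together with \eqref{eq.eff}, this gives
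\[
(K_{F'}+E+(1-\sigma)S')\cdot\ell<0<(K_{F'}+E+S')\cdot\ell .
\]
Hence $S'$ is ample over $Z$, and there is $\tau$ such that
\[
K_{F'}+E+\tau S'\equiv_Z0,\qquad \tfrac12\le1-\gamma_j<1-\sigma<\tau<1 .
\]
We have $\dim F'=j$ and $\lct(F',E;S')\ge1-\sigma>1-\gamma_j$. By the definition of $\gamma_j$, the pair $(F',E+S')$ is lc. So $(F',E+\tau S')$ is lc.

If $\dim G=1$, then $E\cdot G+\tau S'\cdot G=2$, and both intersection numbers are positive integers. This is impossible for $\frac12<\tau<1$.

If $\dim G\ge2$, apply adjunction to the normalization of a component of $E|_G$. We get a numerically trivial lc pair of dimension at most $j-1$. Its coefficients are $1$ or have the form $(m-1+k\tau)/m$, with integers $m\ge1$ and $k\ge0$. We have $k\le1$ because $\tau>\frac12$, and $k=1$ occurs because $S'|_G$ is ample. By Theorem~\ref{thm.hmx}, $\tau\le1-\gamma_j$. This is a contradiction.
\end{proof}

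\subsection{A test class for a flag of foliations}

Proposition~\ref{prop.foliation} concerns one foliation at a time. A Mori fibre space allows us to treat a whole flag with a single curve class.

\begin{prop}\label{prop.test}
Let $X$ be a $\Q$-factorial weak Fano variety with a Calabi--Yau divisor $S$. Let $0\ne\cF_1\subset\dots\subset\cF_s\subsetneq\cT_X$ be algebraically integrable foliations of ranks $j_1,\dots,j_s$. Then there are a birational contraction $X\dashrightarrow X'$, a Mori fibre space $X'\to Z$ of some relative dimension $m$, and a movable class $\beta$ on $X$ such that
\[
-K_X\cdot\beta=1,\qquad N_{\cF_k}\cdot\beta\ge\gamma_{\min\{j_k,\,m-1\}}\quad\text{for all }k.
\]
The strict transform $S'$ of $S$ satisfies $K_{X'}+S'\sim0$, and $(X',S')$ is plt.
\end{prop}

\begin{proof}
Let $\varphi\colon X\dashrightarrow T$ define $\cF_s$. Let $H$ be a general member of the mobile linear system induced by a very ample divisor on $T$. As $X$ is a Mori dream space \cite{BCHM10}, we can run a $(-H)$-MMP. It ends with a fibre type contraction $X'\to Z$ of relative Picard number $1$, over which the transform of $H$ is ample. In particular, $\varphi$ is not constant on a general fibre $G$.

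The big divisor $S$ is not contracted, and $(X',S')$ is crepant to $(X,S)$. So $(X',S')$ is plt, and $S'\sim-K_{X'}$ is ample over $Z$.

Regard the $\cF_k$ as foliations on $X'$, and write $N_{\cF_k}\equiv_Zc_kS'$. The sheaf $\mathcal G_k=\cF_k|_G\cap\cT_G$ is zero or an algebraically integrable foliation. Its rank $r_k$ is at most $\min\{j_k,m-1\}$. In codimension $1$ on $G$, the cokernel of the injection
\[
\cT_G/\mathcal G_k\longrightarrow(\cT_{X'}/\cF_k)|_G
\]
is a quotient of the trivial normal bundle of $G$. So its first Chern class is effective. Thus $c_kS'|_G-c_1(\cT_G/\mathcal G_k)$ is pseudo-effective on a small $\Q$-factorialization of $G$.

If $r_k=0$, this says that $c_k\ge1=\gamma_0$. If $r_k>0$, then $m\ge2$. The divisor $S'|_G$ is then connected and normal, hence prime, and Proposition~\ref{prop.foliation} gives $c_k\ge\gamma_{r_k}$.

A general complete intersection curve in $G$ lies in the open set where $X'\dashrightarrow X$ is an open immersion. The images of these curves cover a dense subset of $X$. Their class, normalized by $S\cdot\beta=1$, is movable and satisfies $N_{\cF_k}\cdot\beta=c_k$.
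\end{proof}

\subsection{The optimal movable class}

\begin{proof}[Proof of Theorem~\ref{thm.slopes}]
The set $M$ of movable classes with $-K_X\cdot\alpha=1$ is convex, and it is compact because $-K_X$ is big. For $\alpha\in M$ the slopes $\mu_i(\alpha)$ of $\cT_X$ are non-negative by (S3), and their sum is $1$. Put
\[
\Phi(\alpha)=\sum_{i=1}^n\log\mu_i(\alpha)\in[-\infty,0].
\]

\medskip\noindent\emph{Step 1. $\Phi$ attains a finite maximum.}
We claim that
\begin{equation}\label{eq.inf}
\Phi(\alpha)=\inf\sum_k\bigl(w_k\,c_1(\cQ_k)\cdot\alpha-\rank(\cQ_k)(1+\log w_k)\bigr).
\end{equation}
Here the infimum runs over all filtrations of $\cT_X$ with torsion-free successive quotients $\cQ_1,\cQ_2,\dots$, and over all real numbers $0<w_1\le w_2\le\cdots$.

The Harder--Narasimhan polygon lies above the polygon of any filtration. So summation by parts, together with $w\mu-1-\log w\ge\log\mu$, shows that every sum in \eqref{eq.inf} is at least $\Phi(\alpha)$. For the opposite inequality, take the Harder--Narasimhan filtration and let $w_k$ be the inverse of the slope of $\cQ_k$. If the last slope is zero, let the last $w_k$ tend to infinity. This proves \eqref{eq.inf}. Thus $\Phi$ is upper semicontinuous, and it attains its maximum on $M$.

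Next, $\Phi$ is finite at a normalized complete intersection class of ample divisors. Otherwise, by (S3), $\cT_X$ has a non-zero torsion-free quotient $\cQ$ with $c_1(\cQ)\equiv0$. As $X$ is klt and weak Fano, $c_1(\cQ)$ is torsion. The associated quasi-\'etale cover is a klt weak Fano variety with a non-zero reflexive form of positive degree. It is rationally connected \cite{Zha06}, so this contradicts \cite[Theorem~5.1]{GKKP11}.

\medskip\noindent\emph{Step 2. The first variation.}
Let $\alpha$ maximize $\Phi$, and write $\mu_i=\mu_i(\alpha)>0$. If $\cT_X$ is semistable, then $\mu_i=1/n$, and the theorem follows from $\sum p_j=1$. Otherwise let $\cF_k$ be the proper terms of the Harder--Narasimhan filtration, let $\cQ_k$ be its quotients, and let $\lambda_k$ be the slope of $\cQ_k$. By (S2), Proposition~\ref{prop.test} applies to the $\cF_k$ and gives a class $\beta\in M$.

Put $\alpha_t=(1-t)\alpha+t\beta$ for small $t>0$. The maximal $\alpha_t$-slope of $\cQ_k$ is at most $(1-t)\lambda_k+t\mu_{\max,\beta}(\cQ_k)$, and its average slope is $\lambda_k+O(t)$. So all its slopes are $\lambda_k+O(t)$. The $\lambda_k$ are strictly decreasing, so the $\alpha_t$-slopes of $\cT_X$ are those of the $\cQ_k$ taken together. Expanding the logarithms gives
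\[
\Phi(\alpha_t)=\Phi(\alpha)+t\Bigl(\sum_k\frac{c_1(\cQ_k)\cdot\beta}{\lambda_k}-n\Bigr)+O(t^2).
\]
By maximality and summation by parts,
\begin{equation}\label{eq.abel}
\begin{aligned}
n&\ge\frac1{\lambda_1}+\sum_k\Bigl(\frac1{\lambda_{k+1}}-\frac1{\lambda_k}\Bigr)N_{\cF_k}\cdot\beta\\
&\ge\frac1{\mu_1}+\sum_{j=1}^{n-1}\Bigl(\frac1{\mu_{j+1}}-\frac1{\mu_j}\Bigr)\gamma_j
=\sum_{j=1}^n\frac{p_j}{\mu_j}.
\end{aligned}
\end{equation}
This is the required inequality.
\end{proof}

\section{Degrees, slopes and sections}

\subsection{Connection between degrees and slopes}

Write $x_+=\max\{x,0\}$ and $a\cdot\mu=\sum a_i\mu_i$. For complete intersection classes, part (1) of the next proposition is proved in \cite[\S\,3]{BY}.

\begin{prop}\label{prop.jets}
Let $X$ be a $\Q$-factorial klt weak Fano $n$-fold. Let $\alpha$ be a movable class with $-K_X\cdot\alpha=1$, for which $\cT_X$ has positive slopes $\mu_1\ge\dots\ge\mu_n$.
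\begin{enumerate}
\item We have $(-K_X)^n\le(1+\frac1n)^n/(\mu_1\cdots\mu_n)$.
\item If $\mu_{n-1}>\mu_n$, the Harder--Narasimhan term $\cF$ of rank $n-1$ is defined by a pencil. If $H$ is a member of the pencil and $h=H\cdot\alpha$, then $h\ge\mu_n/2$ and
\[
(-K_X)^n\le\frac1{h\mu_1\cdots\mu_{n-1}}\le\frac2{\mu_1\cdots\mu_n}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Degrees of sheaves do not change if we remove a closed subset of codimension $2$. We do so freely, and work with vector bundles on a smooth variety.

Suppose that a sheaf has a filtration with semistable quotients, and let $\nu_l$ be their slopes, repeated according to rank. Every subsheaf $\mathcal V$ then satisfies
\begin{equation}\label{eq.sub}
\deg\mathcal V+c\rank\mathcal V\le\sum_l(\nu_l+c)_+\qquad(c\in\mathbb R).
\end{equation}
By (S1), $\Sym^i\Omega_X$ has such a filtration, with slopes $-a\cdot\mu$ for $a\in\Z_{\ge0}^n$, $|a|=i$. Let $D$ be a Weil divisor and $V=H^0(X,D)$.

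(1) The kernels of the jet maps give a finite filtration of $V\otimes\cO_X$. Its $i$-th quotient embeds in $\Sym^i\Omega_X\otimes\cO_X(D)$. As $V\otimes\cO_X$ has degree $0$, inequality \eqref{eq.sub} gives
\[
c\dim V\le\sum_{a\in\Z_{\ge0}^n}(D\cdot\alpha+c-a\cdot\mu)_+ .
\]
Take $D=-mK_X$ and $c=m/n$. As $m\to\infty$, the right side is asymptotic to $(m+c)^{n+1}/((n+1)!\prod\mu_i)$. This proves (1).

(2) By (S2) and rational connectedness, $\cF$ is defined by a map $\varphi\colon X\dashrightarrow\PP^1$ with irreducible general fibre. Its differential embeds $\cT_X/\cF$ in $\cO_X(2H)$, so $2h\ge\mu_n$.

Let $\mathcal E$ be the image of $V\otimes\cO_{\PP^1}\to\varphi_*\cO_X(D)$. It is a globally generated vector bundle and $V\subset H^0(\mathcal E)$. Hence $\dim V\le\deg\mathcal E+\rank\mathcal E$.

Differentiation along $\cF$ is linear over $\cO_{\PP^1}$, so the jet maps along $\cF$ are defined on $\varphi^*\mathcal E$. They are jointly injective, because a section which vanishes to infinite order at a point of a general fibre vanishes on that fibre. Thus $\varphi^*\mathcal E$ has a finite filtration whose $i$-th quotient embeds in $\Sym^i\cF^*\otimes\cO_X(D)$. By \eqref{eq.sub},
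\begin{equation}\label{eq.pencil}
h\dim V\le\deg\varphi^*\mathcal E+h\rank\mathcal E\le\sum_{a\in\Z_{\ge0}^{n-1}}(D\cdot\alpha+h-a\cdot\mu)_+ .
\end{equation}
For $D=-mK_X$, the right side is asymptotic to $m^n/(n!\,\mu_1\cdots\mu_{n-1})$.
\end{proof}

\subsection{Adjoint sections with prescribed initial terms}

The next lemma is needed only for the equality case. It is close in spirit to the results on jet separation in \cite{KL17}.

\begin{lem}\label{lem.adjoint}
Let $A$ be an ample $\Q$-Cartier Weil divisor on a normal projective $n$-fold $X$. Let $z_1,\dots,z_n$ be parameters at a smooth point $x$, and let $v$ be a monomial valuation in them with positive coprime integer weights. Suppose that $\xi_0,\dots,\xi_n\in H^0(X,mA)$ have $v$-initial forms $z^{mu_0},\dots,z^{mu_n}$. Let $\Sigma$ be the convex hull of the $u_i$. Then, for every $b\in\Z^n$ in the interior of $\Sigma$, some section of $K_X+A$ has $v$-initial form
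\[
\eta=z^b\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}.
\]
\end{lem}

\begin{proof}
We may assume that $A$ avoids $x$. We also regard $v$ as a linear function of exponents. Choose a rational $t<1$ such that $b$ is interior to $t\Sigma$, and put $\Pi=t\Sigma\cap\{v=v(b)\}$.

For sufficiently divisible $l$, let $\mathfrak d\subset|ltA|$ be spanned by the monomials in the $\xi_i$ of degree $lt/m$ and value $lv(b)$. Their initial exponents have convex hull $l\Pi$. Take a log resolution $\pi\colon W\to X$ of $X$ and $\mathfrak d$ on which $v$ is given by a divisor $E$. Let $lC$ be the fixed part of $\pi^*\mathfrak d$. Then $\mult_EC=v(b)$, and $\pi^*A-C$ is nef and big. By Kawamata--Viehweg vanishing, every section on $E$ of
\[
L=K_W+E+\lceil\pi^*A-C\rceil
\]
extends to $W$.

As a rational section of $L$, the form $\eta$ has order $0$ along $E$. It suffices to show that $\eta|_E$ is regular, since an extension then pushes forward to the required section.

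The divisor $E$ is birational to the torus whose characters are the monomials of $v$-value $0$. Let $\theta$ be the invariant top form on this torus, and let $P\subset E$ be a prime divisor. The order of $\eta|_E$ along $P$ is an integer, and is at least
\[
\ord_P\theta+\max_{u\in\Pi}\ord_P(z^{b-u}).
\]
The first term is at least $-1$. If some character has non-zero order along $P$, the second term is positive, because $b$ is in the relative interior of $\Pi$. Otherwise the centre of $P$ meets the torus, and both terms are non-negative. In either case the order is greater than $-1$, hence non-negative.
\end{proof}

\section{Upper bound of degrees}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We may replace $X$ by a small $\Q$-factorialization. Take $\alpha$ as in the proof of Theorem~\ref{thm.slopes}.

\medskip\noindent\emph{Step 1. The inequality.}
By the inequality of arithmetic and geometric means and Lemma~\ref{lem.product},
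\begin{equation}\label{eq.amgm}
\mu_1\cdots\mu_n\ge p_1\cdots p_n\ge\gamma_{n-1}^2 .
\end{equation}
Equality on the left forces $\mu_j=p_j$ for all $j$. If $\mu_{n-1}>\mu_n$, the bound follows from Proposition~\ref{prop.jets}(2).

If $\mu_{n-1}=\mu_n$, the sum $\sum p_j/\mu_j$ does not change when $p_{n-1}$ and $p_n$ are replaced by their average. This improves \eqref{eq.amgm} by the factor
\[
\frac{(p_{n-1}+p_n)^2}{4p_{n-1}p_n}\ge\frac{49}{24},
\]
where we used $p_{n-1}\ge6p_n$. As $(1+\frac1n)^n<3$, Proposition~\ref{prop.jets}(1) gives $(-K_X)^n<2/\gamma_{n-1}^2$.

\medskip\noindent\emph{Step 2. Reduction of the equality case to Picard number $1$.}
The stated conditions clearly imply equality. Conversely, assume that equality holds. Then $\mu_{n-1}>\mu_n$, and \eqref{eq.amgm} and \eqref{eq.abel} are equalities. By Lemma~\ref{lem.product}, $\gamma_j=1/y_j$ for $j<n$. Put $y=y_{n-1}$.

Equality in \eqref{eq.abel} gives $N_\cF\cdot\beta=\gamma_{n-1}<\gamma_{n-2}$ for the term $\cF$ of rank $n-1$. So $m=n$ in Proposition~\ref{prop.test}. Thus $X'$ is a $\Q$-factorial Fano variety of Picard number $1$ with a Calabi--Yau divisor.

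Let $L$ and $L'$ be the pull-backs of $-K_X$ and $-K_{X'}$ to a common resolution. By the negativity lemma, $L'-L$ is effective. Hence $L^n\le L^{n-1}\cdot L'\le L'^n$. By Step 1 for $X'$, these numbers are equal. Nef and big classes giving equality in the Khovanskii--Teissier inequality are proportional \cite[Theorem~D]{BFJ09}. So $L\equiv L'$, and therefore $L=L'$. Thus $X'$ is the anticanonical model of $X$, and we may assume that $X=X'$.

\medskip\noindent\emph{Step 3. Leading exponents on a general leaf.}
Now $\mu_i=1/s_i$ for $i<n$ and $\mu_n=1/y$. The pencil in Proposition~\ref{prop.jets}(2) has $h=1/(2y)$. Put $w_i=2y/s_i$ for $i<n$. Then
\[
-K_X\equiv2yH,\qquad H^n=\frac1{w_1\cdots w_{n-1}},\qquad\sum w_i=2y-2 .
\]
Rescale $\alpha$ so that $H\cdot\alpha=1$. The Harder--Narasimhan filtration is a full flag of foliations $\cF_i$, and $\cF_i/\cF_{i-1}$ has degree $w_i$ for $i<n$.

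At a very general point choose parameters such that $\cF_i$ is spanned by $\partial/\partial z_1,\dots,\partial/\partial z_i$ and $z_n$ comes from $\PP^1$. Order $\Z_{\ge0}^{n-1}$ lexicographically by $(|a|,a_{n-1},\dots,a_1)$. Let $A_k$ be the set of least exponents of the non-zero restrictions to $\{z_n=0\}$ of sections of $kH$.

The flag induces a filtration of $\Sym^i\cF_{n-1}^*$ compatible with this order. Its quotients have rank $1$ and degrees $-a\cdot w$ for $|a|=i$. Use it to refine the filtration of $\varphi^*\mathcal E$ in the proof of \eqref{eq.pencil}, with $D=kH$. The non-zero quotients are indexed by $A_k$. Hence
\begin{equation}\label{eq.hilbert}
h^0(X,kH)\le\sum_{a\in A_k}(k+1-a\cdot w)\le P(k):=\sum_{a\in\Z_{\ge0}^{n-1}}(k+1-a\cdot w)_+ .
\end{equation}
Here $P$ is the Hilbert function of the polynomial ring with weights $1,1,w_1,\dots,w_{n-1}$.

The two ends of \eqref{eq.hilbert} have the same leading term in $k$. So the closure of $\bigcup_{k\ge1} A_k/k$ contains the simplex $\{a\ge0,\ a\cdot w\le1\}$. Indeed, missing an open ball in its interior would lower the coefficient of $k^n$ in the middle sum.

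\medskip\noindent\emph{Step 4. The section ring.}
Fix $k\ge0$ and put $A=(k+2y)H$. The simplex
\[
\Bigl\{b\in\mathbb R_{\ge0}^n\Bigm|\sum_{i<n}w_ib_i+b_n\le k+2y\Bigr\}
\]
has exactly $P(k)$ interior lattice points. By Step 3, its vertices with $b_n=0$ are limits of normalized least exponents of sections of multiples of $A$. The remaining vertex is given by the member $\{z_n=0\}$ of the pencil.

So we can choose $n+1$ sections of some $mA$ whose normalized exponents contain all these lattice points in the interior of their convex hull. Give $z_1,\dots,z_{n-1}$ nearly equal weights that reproduce our order on these sections, and give $z_n$ a much larger weight. Then the initial forms of the sections are the corresponding monomials. Lemma~\ref{lem.adjoint} gives
\[
h^0(X,K_X+(k+2y)H)\ge P(k).
\]
For $k=0$ this shows that $K_X+2yH\sim0$. So \eqref{eq.hilbert} is an equality for every $k\ge0$.

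In particular, the $i$-th unit vector lies in $A_{w_i}$. Choose a corresponding section $x_i\in H^0(X,w_iH)$ for each $i<n$. The $x_i$ and two generators of the pencil are algebraically independent, as one sees from their least exponents. They generate a polynomial subring of $\bigoplus_kH^0(X,kH)$ with Hilbert function $P$. This subring is therefore the whole ring, and $X\cong P_n$.
\end{proof}

\section{Lower bound of degrees}

We now run the usual Sylvester construction, starting from the singularity of Lemma~\ref{lem.cone} instead of a smooth point. Put $\psi(x)=x(x+1)$, and let $\psi^p$ be its $p$-th iterate.

\begin{prop}\label{prop.lower}
For every $j\ge1$ there is $c_j>0$ such that
\[
W_{j+p+1}\ge c_j\,\bigl(\psi^p(1/\gamma_j)\bigr)^2
\]
for all sufficiently large $p$.
\end{prop}

\begin{proof}
Take $Y=\Spec R$, $f$ and $N$ as in Lemma~\ref{lem.cone}, and put $\gamma=\gamma_j$. We may assume that $N\gamma\in\Z$. Define
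\[
\sigma_0=\gamma,\qquad a_i=\lfloor1/\sigma_{i-1}\rfloor+1,\qquad\sigma_i=\sigma_{i-1}-1/a_i>0 .
\]
Then $1/\sigma_i\ge\psi(1/\sigma_{i-1})$. The numerator of $\sigma_i$ in lowest terms decreases strictly until it is $1$, and then stays $1$. So, for large $p$, the number $u=1/\sigma_p$ is an integer. It divides $Na_1\cdots a_p$, and $u\ge\psi^p(1/\gamma_j)$.

Put $n=j+p+1$ and
\[
\widetilde R=R[t_1,\dots,t_p,x_0,x_1],\qquad g=\sum_i t_i^{a_i}+x_0^{2u}+x_1^{2u},
\]
with $\deg t_i=1/a_i$ and $\deg x_0=\deg x_1=1/(2u)$. Let $\widetilde X=\Spec\widetilde R$ and $X=\Proj\widetilde R$. Then $\dim X=n$. The polynomial $g$ has degree $1$ and threshold $\gamma$, and the generator of $\omega_{\widetilde X}$ has degree $1$.

The effective $\mathbb G_m$-action on $\widetilde X$ is free in codimension $1$. Indeed, an element fixing a divisor pointwise fixes one of the new variables. It therefore acts trivially in degree $1$, and preserves the generator of $\omega_{\widetilde X}$. A non-trivial reflection cannot do so. It follows that $-K_X$ is ample and that $H^0(X,-mK_X)=\widetilde R_m$.

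For small $\epsilon>0$, consider the two pairs
\[
\bigl(\widetilde X,\ (1-\gamma\pm\epsilon)\Div f+(\gamma\mp\epsilon)\Div g\bigr).
\]
With the upper signs, the pair is klt over the complement of the vertex of $Y$. With the lower signs, it is klt where $(t,x)\ne0$, because $\Div g$ is smooth there. Thus $\widetilde X$ with the ideal $(f,g)$ is klt away from its vertex. By Bertini's theorem on a log resolution of this ideal, $(\widetilde X,\Div(f+\lambda g))$ is plt away from the vertex for general $\lambda$. So $f+\lambda g$ defines a Calabi--Yau divisor on $X$.

Let $\frac1d\Z$ be the group generated by the degrees occurring in $\widetilde R$. Then $d$ divides $2Na_1\cdots a_p$. Define $v_R>0$ by $\dim R_{\le m}\sim v_Rm^j/j!$. Counting monomials in the new variables gives
\[
(-K_X)^n=\frac{v_R\,a_1\cdots a_p\,(2u)^2}{d}\ge\frac{2v_R}{N}\,u^2 .
\]
So we can take $c_j=2v_R/N$.
\end{proof}

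\begin{proof}[Proof of Theorem~\ref{thm.equiv}]
Theorem~\ref{thm.main} and the example $P_n$ show that (1) implies (2). Clearly (2) implies (3).

Suppose that (1) fails, so that $1/\gamma_j>y_j$ for some $j$. For $x\ge1$ and $\lambda\ge1$ we have $\psi(\lambda x)/\psi(x)\ge\lambda(\lambda+1)/2$. Since $\psi^p(y_j)=y_{j+p}$, the ratio $\psi^p(1/\gamma_j)/y_{j+p}$ tends to infinity. By Proposition~\ref{prop.lower}, $W_n/y_{n-1}^2\to\infty$. So (3) fails.

By \eqref{eq.rec}, the sequence $2^{-j}\log(1/\gamma_j)$ is increasing. Let $\kappa\in(0,\infty]$ be its limit. Theorem~\ref{thm.main} gives $\limsup2^{-n}\log W_n\le\kappa$. As $\psi^p(x)\ge x^{2^p}$, Proposition~\ref{prop.lower} gives $\liminf2^{-n}\log W_n\ge2^{-j}\log(1/\gamma_j)$ for every $j$. Hence $2^{-n}\log W_n\to\kappa$.
\end{proof}

\end{document}
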